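\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Abar}{\overline{\mathcal A}_2}
\newcommand{\Fbar}{\overline{\mathcal F}_4^{R}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bz}{{\mathbf z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\covol}{covol}

\title{Stable limits of Kummer quartic surfaces}
\author{Claude}
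\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28; Secondary 14J10, 14K10, 14M27}

\begin{document}

\begin{abstract}
We determine the normalization of the closure of the Kummer locus in the Alexeev--Engel compactification of the moduli space of quartic K3 surfaces, the compactification defined by the sum of the rational plane sections. It is the toroidal compactification of $\cA_2$ obtained by cutting the cone of reduced binary quadratic forms with seven explicit planes. Its boundary strata are $13$ divisors, $26$ curves and $14$ points, so it is not the second Voronoi compactification. We also count the components of the $14$ most degenerate stable surfaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns degenerations of complex K3 surfaces of degree $4$. By such a surface we mean a K3 surface $X$, with at worst rational double points, together with an ample line bundle $L$ satisfying $L^2=4$. Their moduli space $\cF_4$ is an arithmetic quotient of a symmetric domain of dimension $19$. It therefore has many toroidal compactifications, one for each admissible choice of fans at the cusps, but their boundary points have no evident geometric meaning.

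A geometric compactification is obtained by choosing an ample divisor $R$ on each surface and taking limits of the pairs $(X,\epsilon R)$, for small $\epsilon>0$, in the moduli space of stable pairs. Alexeev and Engel \cite{AE} took $R$ to be the sum of the rational curves in $|L|$. For a general quartic these are the sections by the $3200$ tritangent planes. They proved, in every degree, that the normalization of the resulting space is a semitoroidal compactification. We write $\Fbar$ for their space in degree $4$. Their proof does not identify the fan, which depends on how all $3200$ curves degenerate at once.

For principally polarized abelian varieties the corresponding question has a well-known answer. The natural divisor is the theta divisor, and Alexeev \cite{A2} showed that it leads to the second Voronoi fan. The two theories meet in the Kummer quartics $A/\{\pm1\}$, which give an injective map $\cA_2\to\cF_4$. Let
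$$
Z\subset \Fbar
$$
be the closure of its image. This closure appears among the problems on compactifications of K3 moduli collected in \cite{JS}. Its normalization is a compactification of $\cA_2$, and the problem we solve is to say which one.

We show that it is toroidal and we compute the fan. Write reduced binary forms in terms of their Selling parameters $0\le a\le b\le c$. Then the fan is obtained by cutting this cone along the planes
\begin{equation}\label{planes}
b=2a,\quad c=2a,\quad c=2b,\quad c=a+b,\quad 2b=2a+c,\quad 2c=2a+b,\quad 2c=a+2b.
\end{equation}
Up to $\GL_2(\Z)$ it has fourteen maximal cones, whereas the second Voronoi fan has one. The precise statement is Theorem \ref{main}. We do not determine the fan of $\Fbar$ away from the Kummer locus.

The computation is possible because every rational plane section of a general Kummer quartic comes from a theta divisor, either on $A$ or on a Richelot quotient of $A$. When $A$ degenerates, each of these curves tropicalizes to a Voronoi diagram. The union of all the diagrams consists of the translates of just six segments, and the walls of the fan occur where two crossings of these segments collide. All the calculations can be checked by hand.

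Fans of stable pair compactifications have been found before in some other cases. Alexeev, Engel and Thompson \cite{AET} treated K3 surfaces of degree $2$ with the ramification divisor. Alexeev, Brunyate and Engel \cite{ABE} treated elliptic K3 surfaces, with a ramification divisor and also with the divisor formed from the section and the singular fibers. The limits of the tritangent planes on a Kummer quartic were found by Ciliberto and Dedieu \cite{CD}, and we use their result. Our method of reading a stable limit from a theta series is that of Mumford \cite{M} and Alexeev \cite{A2}.

\section{Kummer quartics}\label{kummer}

Let $(A,\Theta)$ be a general principally polarized abelian surface, with $\Theta$ symmetric. We recall the classical facts that we need (see \cite{BL, Hud}).

The linear system $|2\Theta|$ embeds $X=A/\{\pm1\}$ in $\Proj^3$ as a quartic with sixteen {\bf nodes}, the images of $A[2]$. The sixteen translates of $\Theta$ by $A[2]$ map to conics. The planes of these conics are the {\bf tropes}, and each contains six nodes. There are $\binom{16}{3}-16\binom63=240$ triples of nodes which lie on no trope.

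The divisor $R$ extends to a flat family of divisors on all K3 surfaces of degree $4$ \cite{AE}. By \cite{CD}, when a general quartic tends to $X$, its tritangent planes tend to the $240$ planes spanned by these triples, each with multiplicity $8$, and to the $16$ tropes, each with multiplicity $80$. This describes $R$ on $X$. We will use only its support. Let $D$ be the pullback of $R$ to $A$.

Let $G$ be one of the fifteen maximal isotropic subgroups of $A[2]$. The Richelot quotient $B=A/G$ is principally polarized, and its theta divisor is smooth because $A$ is general. Choose a symmetric theta divisor $\Xi\subset B$. Let $\varphi\colon B\to A$ be the isogeny induced by multiplication by $2$, so that $\varphi^*\Theta\equiv2\Xi$ and $\varphi(B[2])=G$. Put $C_G=\varphi(\Xi)$. The following description is classical.

\begin{lemma}\label{richelot}
The components of $D$ are the translates by $A[2]$ of $\Theta$ and of the fifteen curves $C_G$.
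\end{lemma}

\begin{proof}
The kernel of $\varphi$ is maximal isotropic in $B[2]$. It therefore divides the six Weierstrass points of $\Xi$ into three pairs, whose differences are its three nonzero elements $\kappa$. Since $\Xi^2=2$, the intersection $\Xi\cap(\Xi+\kappa)$ is exactly the corresponding pair. So $\Xi\to C_G$ is birational, $C_G\equiv2\Theta$, and $C_G$ has double points at three distinct points of $G$.

There is no other point of $A[2]$ on $C_G$. Indeed, if $x\in\Xi$ and $\varphi(x)=\varphi(-x)$, then the above shows that $x$ is a Weierstrass point. Thus $C_G$ is symmetric and has even multiplicity at every point of $A[2]$, and so $C_G\in|2\Theta|$ by \cite[\S4.7]{BL}. It is therefore cut out by a plane containing exactly three nodes. The sixteen translates of this triple are distinct, and each determines $G$. We obtain all $240$ planes in this way.
\end{proof}

\section{Degenerations of Kummer quartics}

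\subsection{Moduli spaces}\label{moduli}

Let $Y$ be a lattice of rank $2$, with generators $v_1,v_2,v_3$ whose sum is zero. A symmetric bilinear form $Q$ on $Y$ is determined by its {\bf Selling parameters}
$$
a=p_1=-Q(v_2,v_3),\qquad b=p_2=-Q(v_1,v_3),\qquad c=p_3=-Q(v_1,v_2).
$$
The group $\GL(Y)$ acts as a reflection group on the cone generated by the rational positive semidefinite forms. A strict fundamental domain is
$$
\cM=\{0\le a\le b\le c\}.
$$
Every finite subdivision of $\cM$ into rational polyhedral cones extends by reflection to a $\GL(Y)$-invariant fan $\Sigma$. This defines a toroidal compactification $\Abar^\Sigma$ \cite{AMRT}, with one stratum $O_\sigma$ of codimension $\dim\sigma$ for each orbit of cones $\sigma$. The second Voronoi fan is coarser than all of these: its maximal cones are the translates of $\{a,b,c\ge0\}$.

The main theorems of \cite{AE} say that the normalization of $\Fbar$ is semitoroidal. We need only the following consequence: this normalization is dominated by a toroidal compactification of $\cF_4$, and it dominates the Baily--Borel compactification.

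After passing to a finite cover, the map $\cA_2\to\cF_4$ is induced by a homomorphism $\mathrm{Sp}_4\to\mathrm{SO}(2,19)$. It therefore extends to a finite morphism from the Satake compactification $\cA_2^*$ to the Baily--Borel compactification of $\cF_4$. It also extends to toroidal compactifications once the fan on the source is fine enough \cite{H}. So for every sufficiently fine invariant fan $\Sigma'$ we have a surjective morphism
\begin{equation}\label{Phi}
\Phi\colon \Abar^{\Sigma'}\longrightarrow Z,
\end{equation}
and every curve contracted by $\Phi$ is also contracted in $\cA_2^*$. The polarized surface $A/\{\pm1\}$ determines $(A,\Theta)$, so $\Phi$ is birational. Our task is to find the curves that it contracts.

\subsection{Stable limits}\label{limits}

Let $K$ be the field of Puiseux series over $\C$, and let $T=\Hom(Y,K^*)$. A totally degenerate principally polarized abelian surface over $K$ has the form
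$$
A=T/\{q(y,\cdot): y\in Y\},
$$
where $q\colon Y\times Y\to K^*$ is symmetric and bimultiplicative and $Q=\val q$ is positive definite. The corresponding arc in $\Abar^{\Sigma'}$ has its center in $O_\sigma$, where $\sigma$ is the cone containing $Q$ in its relative interior. For fixed rational $Q$, every point of $O_\sigma$ is the center of such an arc, as one sees by varying the leading coefficients of $q$. By varying the higher coefficients we may assume that $A$ is general, so that Lemma \ref{richelot} applies.

Give $V=Y\otimes\R$ the inner product $Q$, and define $\trop\colon T\to V$ by
$$
Q(\trop x,y)=2\val x(y)\qquad (y\in Y).
$$
With this normalization the periods map onto $2Y$, and the lifts of $A[2]$ map onto $Y$.

The inverse image of $D$ in $T$ is the divisor of a convergent Laurent series $\xi$. For $z\in T$, the {\bf initial form} of $\xi$ at $z$ is the Laurent polynomial over $\C$ obtained by scaling $\xi(zx)$ so that the least valuation of a coefficient is $0$, and then reducing. The closure in $V$ of the image of $\{\xi=0\}$ is a periodic graph $\Gamma$, the tropical curve of $D$. A {\bf vertex} of $\Gamma$ is a point of $\Gamma$ near which $\Gamma$ is not a straight line. Equivalently, it is a point $v=\trop z$ at which the Newton polygon of the initial form has dimension $2$.

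We use the following description of the stable limit $(P_0,D_0)$ of $(A,D)$; see \cite[\S5.7]{A2} and \cite{A1}. The normalization of $P_0$ is a disjoint union of projective toric surfaces $P_v$, one for each vertex $v$ of $\Gamma$ modulo $2Y$. The surface $P_v$ is defined by the Newton polygon of the initial form, and $D_0$ is cut out on it by the initial form itself. The $P_v$ are glued along their toric boundaries. The divisor $D_0$ is ample and contains no torus orbit. If $(P,\mathcal D)$ is the total space of the family, then $K_P$ is relatively trivial and $(P,P_0+\epsilon\mathcal D)$ is log canonical for small $\epsilon$.

By uniqueness, the involution $-1$ extends to $(P,\mathcal D)$. It maps $P_v$ to $P_{-v}$ and inverts the torus action, so it has only finitely many fixed points on $P_0$. The quotient map is thus \'etale in codimension $1$, and the quotient family is again log canonical with ample log canonical class. Hence the stable limit of $(X,\epsilon R)$ is $(P_0,\epsilon D_0)/\{\pm1\}$. In particular, its number of irreducible components is
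\begin{equation}\label{nu}
\nu=\#\{\text{vertices of $\Gamma$ modulo $2Y$ and $\pm1$}\}.
\end{equation}

\subsection{Voronoi diagrams and six segments}\label{voronoi}

For a lattice $\Lambda\subset V$, let $\Vor(\Lambda)$ be the union of the edges of its Voronoi cells.

\begin{lemma}\label{five}
The graph $\Gamma$ is the union of the graphs $y_0+\Vor(2Y')$, where $y_0\in Y$ and $Y'$ runs over the five lattices with $2Y\subset Y'\subset Y$.
\end{lemma}

\begin{proof}
We will need slightly more than valuations later. Let $E$ be the quotient of $K^*$ by the roots of unity, written additively. It is a $\Q$-vector space. We write $\bq$ and $\bx$ for the $E$-valued forms induced by $q$ and by $x\in T$.

Consider $\varphi\colon B\to A$ as in Section \ref{kummer}, and uniformize $B$ by data $(Y',q')$, with torus $T'$. The map $\varphi$ lifts to an isogeny $\psi\colon T'\to T$ which embeds $Y'$ in $Y$. Since $\varphi^*\Theta\equiv2\Xi$, the map on characters $\psi^*\colon Y\to Y'$ is multiplication by $2$. It follows that $2Y\subset Y'\subset Y$ and $\bq=2\bq'$. Moreover $\trop G=\trop\varphi(B[2])=Y'/2Y$. The kernel of the surjection $\trop\colon A[2]\to Y/2Y$ is maximal isotropic, so every subgroup of $Y/2Y$ is the image of some $G$. Thus all five lattices $Y'$ occur.

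We may take $\Xi$ to be defined by $\sum_{y\in Y'}q'(y,y)^{1/2}x'(y)$. The inverse image in $T$ of $C_G+A[2]$ consists of the points $x=z_0\psi(x')$, where $x'$ is a zero of this series and $z_0$ lifts a point of $A[2]$. Put $y_0=\trop z_0\in Y$, so that $2\bz_0=\bq(y_0,\cdot)$. The class in $E$ of the term indexed by $y$ is then
\begin{equation}\label{term}
\tfrac14\bigl(\bq(y,y)+2\bx(y)-\bq(y_0,y)\bigr).
\end{equation}
If $v=\trop x$, its valuation is $\frac1{16}\bigl(|v-y_0+2y|^2-|v-y_0|^2\bigr)$. The minimum over $y\in Y'$ is attained more than once exactly when $v\in y_0+\Vor(2Y')$. For the translates of $\Theta$ the same argument applies, with $Y'=Y$ and with \eqref{term} doubled. Lemma \ref{richelot} completes the proof.
\end{proof}

So $\Gamma=\Gamma(Q)$ and $\nu=\nu(Q)$ depend only on $Q$, and Lemma \ref{five} defines them for real $Q$ as well. Let $J$ be a rotation of $V$ through a right angle, and put $u_i=Jv_i/\covol(Y)$. Then $u_1+u_2+u_3=0$. Taking inner products with $v_1$ and $v_2$ shows that $v_1=\pm(p_3u_3-p_2u_2)$, and similarly for $v_2$ and $v_3$. Hence
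\begin{equation}\label{lattice}
Y=\{\,ia\,u_1+jb\,u_2+kc\,u_3 \;:\; (i,j,k)\in\Z^3,\ i+j+k=0\,\}.
\end{equation}
For $Q\in\cM$, we define six segments $\{s\,d: |s|\le h\}$ by the following table. We call $|s|$ the {\bf position} of the point $s\,d$ on the segment.
$$
\begin{array}{c|cccccc}
 & U_1 & U_2 & U_3 & W_1 & W_2 & W_3\\ \hline
d & u_1 & u_2 & u_3 & u_2-u_3 & u_3-u_1 & u_1-u_2\\
h & 2a+b & a+2b & a+2c & b & a & a
\end{array}
$$

\begin{lemma}\label{six}
Let $Q\in\cM$ be positive definite. Then $\Gamma(Q)$ is the union of the translates of these six segments by $Y$. Every edge of one of the diagrams in Lemma \ref{five} is contained in such a translate with the same midpoint.
\end{lemma}

\begin{proof}
Suppose that $Y'$ is generated by $v_1',v_2',v_3'$, with sum zero and with Selling parameters $p_i'\ge0$. Then the edges of $\Vor(2Y')$ are centered at the points of $v_i'+2Y'$, and extend on both sides by the vector
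$$
p_i'\,Jv_i'/\covol(Y').
$$
Indeed, they join the circumcenters of adjacent Delaunay triangles, whose sides are the $2v_i'$ (see \cite{CS}), and the angle opposite $2v_i'$ has cotangent $p_i'/\covol(Y')$.

For $Y'=Y$ these vectors are $p_iu_i$, and for $Y'=2Y$ they are $2p_iu_i$. Now let $\{i,j,k\}=\{1,2,3\}$ with $j<k$. The sublattice of index $2$ containing $v_i$ is generated by $v_i,\ v_j-v_k,\ 2v_k$. Their Selling parameters are $4p_i+2p_j,\ 2p_j,\ p_k-p_j$, which are nonnegative. The corresponding vectors are
$$
(2p_i+p_j)\,u_i,\qquad p_j\,(u_j-u_k),\qquad (p_k-p_j)\,u_k.
$$
All the midpoints lie in $Y$. Keeping the longest vector in each direction gives the table.
\end{proof}

\subsection{Vertices}\label{vertices}

The vertices of $\Gamma(Q)$ are the points that lie on two non-parallel segments. A {\bf crossing} of two of our six segments, with directions $d$ and $d'$, is a pair of points $s\,d$ and $-t\,d'$ on them whose difference lies in $Y$. The crossing $s=t=0$ is called trivial.

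\begin{lemma}\label{crossings}
Let $0<a<b<c$. Up to the sign change $(s,t)\mapsto(-s,-t)$, the nontrivial crossings of two different segments correspond bijectively to the rows of the following table which have entries in both columns and whose condition holds. The entries are the positions $|s|$ and $|t|$.
\end{lemma}

$$
\begin{array}{r|cccccc|l}
 & U_1 & U_2 & U_3 & W_1 & W_2 & W_3 & \text{Condition}\\ \hline\hline
1 & a & b & c & & & & \\
2 & 2a & 2b & 2c & & & & \\
3 & b & & b+c & & & & \\
4 & a+b & & b & & & & \\
5 & 2a+b & & c-b & b & & & \\
6 & & a+b & a & & & & \\
7 & & 2a+b & 2a+c & a & & & \\
8 & & a & a+c & & & & \\
9 & & a+2b & c-a & & a & & \\
10 & & b-a & a+2c & & & a & \\
11 & a+b/2 & & & b/2 & & & \\
12 & & & 2a-b+2c & b-a & & & \\
13 & & b+a/2 & & & a/2 & & \\
14 & & & c+a/2 & & & a/2 & \\ \hline
15 & c & b+c & & & & & c\le a+b\\
16 & a+c & c & & & & & c\le a+b\\
17 & & 2a+2b-c & & c-a & & & c\le a+b\\
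18 & 2a+2b-c & & & & c-b & & c\le a+b\\
19 & a+c/2 & & & c/2 & & & c\le 2b\\
20 & & b+c/2 & & & c/2 & & c\le 2a\\
21 & & & c+b/2 & & & b/2 & b\le 2a
\end{array}
$$

The proof is an elementary enumeration, and is given in full in Appendix A.

From now on, let $\Sigma$ be the invariant fan obtained by cutting $\cM$ with the seven planes \eqref{planes}. A {\bf chamber} is the interior of a maximal cone of $\Sigma$ in $\cM$, and a {\bf wall} is a two-dimensional cone of $\Sigma$.

\begin{lemma}\label{chamber}
As $Q$ varies in a chamber, the collections of translated segments which meet at the vertices of $\Gamma(Q)$ do not change. If $r$ rows of the table occur in that chamber, then $\nu(Q)=4r+4$.
\end{lemma}

\begin{proof}
The conditions in the table are constant on a chamber, and all the entries that occur are positive. We claim that the entries in any one column are distinct. Those that occur are ordered as follows, where we do not compare terms within one pair of braces.
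\begin{align*}
U_1&:\quad a<\{2a,\ b,\ a+\tfrac b2,\ a+\tfrac c2,\ c\}\le a+b\le\{a+c,\ 2a+2b-c\}\le 2a+b\\
U_2&:\quad \{a,\ b-a\}<b<\{b+\tfrac a2,\ b+\tfrac c2,\ c\}\le a+b\le\{2b,\ 2a+b,\ b+c,\ 2a+2b-c\}\le a+2b\\
U_3&:\quad \{a,\ b,\ c-b,\ c-a\}<c<\{c+\tfrac a2,\ c+\tfrac b2\}\le a+c<\{2a+c,\ b+c,\ 2c,\ 2a-b+2c\}<a+2c\\
W_1&:\quad \{a,\ \tfrac b2,\ b-a,\ \tfrac c2,\ c-a\}\le b\\
W_2&:\quad \{\tfrac a2,\ \tfrac c2,\ c-b\}\le a\\
W_3&:\quad \{\tfrac a2,\ \tfrac b2\}\le a.
\end{align*}
Every equality within a pair of braces, or across a sign $\le$, is either impossible for $0<a<b<c$ or is one of the equations \eqref{planes}. This proves the claim.

It follows that the only segments through a point of $Y$ are the six centered there. Every other vertex belongs to exactly one row, and lies on exactly one translate of each segment listed in that row. These incidences hold throughout the chamber.

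Each row gives two vertices $\pm v$ modulo $Y$. They are distinct, since otherwise two translates of one segment would pass through $v$. So there are $4(2r+1)$ vertices modulo $2Y$. Exactly four of them, the points of $Y/2Y$, are fixed by $-1$. Now apply \eqref{nu}.
\end{proof}

\begin{lemma}\label{wall}
Let $Q$ lie in a chamber, and let $Q_0$ lie in the relative interior of one of its walls. Then $\nu(Q_0)<\nu(Q)$.
\end{lemma}

\begin{proof}
The form $Q_0$ is positive definite. Let $Q$ tend to $Q_0$ inside the chamber. The segments and the vertices of $\Gamma(Q)$ move continuously and have limits.

Every vertex $v$ of $\Gamma(Q_0)$ is a limit of vertices. If not, then for $Q$ near $Q_0$ a fixed disc about $v$ contains no vertex of $\Gamma(Q)$, and so meets $\Gamma(Q)$ in disjoint chords. But $v$ lies on two non-parallel segments of $\Gamma(Q_0)$, and the chords along the nearby segments of $\Gamma(Q)$ must cross.

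Next, two distinct vertices of $\Gamma(Q)$ have the same limit. On the faces $a=0$, $a=b$ and $b=c$ of $\cM$, a vertex from row $1$, $10$ or $5$ respectively tends to the origin. On the other walls, two positions on one segment become equal:
$$
\begin{array}{l|ccccccc}
\text{Plane} & b=2a & c=2a & c=2b & c=a+b & 2b=2a+c & 2c=2a+b & 2c=a+2b\\ \hline
\text{Segment} & U_1 & U_3 & U_3 & U_3 & U_3 & U_1 & U_2\\
\text{Rows} & 2,\,3 & 6,\,9 & 4,\,5 & 5,\,6 & 3,\,12 & 11,\,15 & 13,\,16
\end{array}
$$
Rows $15$ and $16$ do occur near the last two planes, because $c<a+b$ there.

If the two colliding vertices are equivalent under $2Y$ and $\pm1$, then they have the form $v$ and $2y-v$ with $y\in Y$. In that case $v$ also collides with the vertex $y$, to which it is not equivalent. So in every case the number of classes drops.
\end{proof}

\subsection{Results}

We can now state the main theorem. Its proof is completed in Section \ref{proof}.

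\begin{theorem}\label{main}
The normalization of $Z$ is the toroidal compactification $\Abar^\Sigma$, where $\Sigma$ is the $\GL_2(\Z)$-invariant fan obtained by cutting the cone $0\le a\le b\le c$ with the seven planes \eqref{planes}. Its boundary has $13$ strata of dimension $2$, $26$ of dimension $1$ and $14$ of dimension $0$.
\end{theorem}

To count the strata, regard the projectivization of $\cM$ as a triangle with corners $(0,0,1)$, $(0,1,1)$ and $(1,1,1)$. The seven planes are chords of this triangle. Their endpoints are the first two corners and the four points
$$
(0,1,2),\quad (1,2,2),\quad (1,1,2),\quad (2,2,3).
$$
They meet, two at a time, at the six interior points
$$
(1,2,4),\quad (1,2,3),\quad (2,4,5),\quad (2,3,4),\quad (1,3,4),\quad (2,5,6).
$$
So there are $13$ rays, $1+7+6=14$ maximal cones, and $26$ walls by Euler's formula. The ray $(0,0,1)$ gives the divisor of rank one degenerations. The other twelve divisors lie over the zero-dimensional cusp of $\cA_2^*$.

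The table below lists the maximal cones. The last column is the number of components of the stable surface at the corresponding point of $Z$, computed from Lemma \ref{chamber}.
$$
\begin{array}{rlc}
\text{Cone} & \text{Rays }(a,b,c) & \text{Components}\\ \hline\hline
1 & (0,0,1),\ (0,1,2),\ (1,2,4) & 60\\
2 & (0,1,2),\ (1,3,4),\ (1,2,3),\ (1,2,4) & 64\\
3 & (0,1,1),\ (0,1,2),\ (1,3,4) & 64\\
4 & (0,1,1),\ (1,3,4),\ (2,5,6) & 80\\
5 & (1,3,4),\ (1,2,3),\ (2,4,5),\ (2,5,6) & 80\\
6 & (0,1,1),\ (2,5,6),\ (1,2,2) & 80\\
7 & (2,5,6),\ (2,4,5),\ (1,2,2) & 80\\
8 & (0,0,1),\ (1,2,4),\ (1,1,2) & 64\\
9 & (1,2,4),\ (1,2,3),\ (1,1,2) & 68\\
10 & (1,2,3),\ (2,4,5),\ (2,3,4),\ (1,1,2) & 84\\
11 & (2,4,5),\ (1,2,2),\ (2,3,4) & 84\\
12 & (2,3,4),\ (1,1,2),\ (2,2,3) & 88\\
13 & (1,2,2),\ (2,3,4),\ (2,2,3) & 88\\
14 & (1,2,2),\ (2,2,3),\ (1,1,1) & 88
\end{array}
$$

The fan $\Sigma$ strictly refines the second Voronoi fan. So the normalization of $Z$ maps onto the second Voronoi compactification of $\cA_2$, contracting twelve divisors, and the Kummer map does not extend to a morphism from the second Voronoi compactification to $\Fbar$.

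\section{Proof of the main theorem}\label{proof}

Choose a projective fan $\Sigma'$ which refines $\Sigma$ and for which the morphism $\Phi$ of \eqref{Phi} exists. Let $\rho\colon\Abar^{\Sigma'}\to\Abar^\Sigma$ be the natural map. For a two-dimensional cone $\tau\in\Sigma'$, let $C_\tau$ be the closure of $O_\tau$. It is a complete curve, and $\rho$ contracts it exactly when $\tau$ lies in no wall of $\Sigma$.

\begin{lemma}\label{same}
The curve $C_\tau$ is contracted by $\Phi$ if and only if it is contracted by $\rho$.
\end{lemma}

\begin{proof}
We may assume that $\tau\subset\cM$. Suppose first that $\tau$ lies in a wall, and let $\sigma\subset\cM$ be a maximal cone of $\Sigma'$ containing it. By Lemma \ref{wall}, the stable surface at a point of $O_\tau$ has fewer components than the one at the point $O_\sigma\in C_\tau$. So $\Phi$ does not contract $C_\tau$.

Now suppose that the relative interior of $\tau$ lies in a chamber, and fix a rational form $Q$ in it. We will show that the arcs with $\val q=Q$ have only countably many stable limits, up to isomorphism. Then $\Phi(O_\tau)$ is countable, and so $\Phi$ contracts $C_\tau$.

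Let $v$ be a vertex of $\Gamma(Q)$. Consider an edge through $v$ of one of the diagrams $y_0+\Vor(2Y')$. It separates the cells of two points $y_0-2y_1$ and $y_0-2y_2$. It has midpoint $m=y_0-y_1-y_2$ and normal vector $n=y_1-y_2$. By \eqref{term}, the ratio of the two corresponding terms of the theta series has class in $E$ equal to a rational multiple of
\begin{equation}\label{ratio}
2\bx(n)-\bq(m,n).
\end{equation}

The linear form $\ell=Q(v,\cdot)$ satisfies $\ell(n)=Q(m,n)$ for all these edges. Two of these equations determine $\ell$ as a linear function $\ell_Q$ of $Q$, with rational coefficients. By Lemmas \ref{six} and \ref{chamber}, the remaining equations continue to hold when $Q$ varies in the chamber. They are therefore identities in $Q$, and they remain true when we substitute the $E$-valued form $\bq$ for $Q$.

Choose $z\in T$ with $2\bz=\ell_{\bq}$. Then $\trop z=v$, and all the expressions \eqref{ratio} vanish at $x=z$. So in each of our theta series, the terms of least valuation at a point above $z$ differ from one another by roots of unity. The zero set of the initial form of $\xi$ at $z$ is the union of the zero sets of the initial forms of these series, pushed forward by isogenies of tori. It is therefore defined over $\overline\Q$.

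It follows that there are only countably many possibilities for each toric surface $P_v$ together with its divisor. The semi-log canonical surface $P_0$ is determined by its normalization and by the identifications of the boundary curves \cite[Proposition 5.3]{K}. These identifications respect the torus-fixed points and the points of $D_0$. Each boundary curve contains two fixed points and, since $D_0$ is ample, at least one other point of $D_0$. So only finitely many identifications are possible. Thus there are only countably many pairs $(P_0,D_0)$. Each has a finite automorphism group, so there are also only countably many quotients $(P_0,D_0)/\{\pm1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that $\Phi$ and $\rho$ contract the same curves. Let $C\subset\Abar^{\Sigma'}$ be an irreducible complete curve. If its image in $\cA_2^*$ is a curve, then neither map contracts it.

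If $C$ lies over the zero-dimensional cusp, then it lies in the closure of a stratum which is the finite image of a complete toric variety. The torus action degenerates a lift of $C$ to a union of invariant curves, and these map onto curves $C_\tau$. If instead $C$ lies over a point of $\cA_1\subset\cA_2^*$, then it is the support of a fiber of the boundary divisor lying over $\cA_1^*\cong\Proj^1$. It degenerates to the fiber over the cusp, and from there to a union of curves $C_\tau$.

By the rigidity lemma, a morphism which contracts every component of one member of a connected family of complete curves contracts all the members. The claim therefore follows from Lemma \ref{same}.

The fibers of $\rho$ are connected and $\Abar^\Sigma$ is normal. So $\Phi$ factors through a morphism $\Abar^\Sigma\to Z$ which contracts no curve. This morphism is finite and birational, and hence it is the normalization of $Z$.
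\end{proof}

\section{Appendix A}

Here we prove Lemma \ref{crossings}. Throughout, $0<a<b<c$. By \eqref{lattice}, a crossing of two segments with data $(d,h)$ and $(d',h')$ is a solution of
$$
s\,d+t\,d'=ia\,u_1+jb\,u_2+kc\,u_3,\qquad i+j+k=0,\qquad |s|\le h,\quad |t|\le h',
$$
with $i,j,k$ integers. We solve for $s$ and $t$ using $u_1+u_2+u_3=0$, and list the solutions $(i,j,k)\ne0$ up to sign. The conditions in the table come from substituting these solutions into the two bounds.

\subsection{Two segments of type $U$}

For $(U_1,U_2)$ we have $s=ia-kc$ and $t=jb-kc$. Take $k\le0$. If $k=0$ then $|i|\le2$, which gives rows $1$ and $2$. If $k=-1$, the bounds force $i\le1$ and $j\le1$, which gives rows $15$ and $16$. If $k\le-2$ they force $i,j\le0$, which is impossible.

For $(U_1,U_3)$ we have $s=ia-jb$ and $t=kc-jb$. Take $j\le0$. The case $j=0$ gives rows $1$ and $2$. If $j=-1$ then $i\le2$ and $k\le1$, which gives rows $3$, $4$ and $5$. If $j\le-2$ then $i\le0$ and $k\le1$, which is impossible.

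For $(U_2,U_3)$ we have $s=jb-ia$ and $t=kc-ia$. Take $i\le0$. The case $i=0$ gives rows $1$ and $2$. If $i=-1$ then $j,k\le2$, which gives rows $6$, $8$, $9$ and $10$. If $i\le-2$ then $j,k\le1$, which leaves only row $7$.

\subsection{The pairs $(W_l,U_l)$}

Let $p=p_l$. Let $p'<p''$ be the other two parameters, and let $x,y$ be their coefficients among $i,j,k$. The conditions are
$$
|s|=\tfrac12\,|xp'-yp''|\le p',\qquad |t|=\bigl|(x+y)p+\tfrac12(xp'+yp'')\bigr|\le 2p+p'.
$$
The first shows that $x$ and $y$ do not have opposite signs, so we may take $x,y\ge0$. The second then leaves $(x,y)=(1,0)$, $(2,0)$ and $(0,1)$. The last of these occurs exactly when $p''\le2p'$. We obtain rows $11,5,19$ for $l=1$, rows $13,9,20$ for $l=2$, and rows $14,10,21$ for $l=3$.

\subsection{The other mixed pairs}

In each of the six remaining cases, the bounds on $s$ and $t$ give a bound on $s+t$ or $s-t$:
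$$
\begin{array}{l|l|l}
\text{Pair} & s & \text{Consequence}\\ \hline\hline
(W_1,U_2) & ia-kc & |s+t|=|i(a+b)+kb|\le a+3b\\
(W_1,U_3) & jb-ia & |s-t|=|i(a+c)+jc|\le a+b+2c\\
(W_2,U_1) & kc-jb & |s-t|=|j(a+b)+ka|\le 3a+b\\
(W_2,U_3) & jb-ia & |s+t|=|ic+j(b+c)|\le 2a+2c\\
(W_3,U_1) & kc-jb & |s+t|=|ja+k(a+c)|\le 3a+b\\
(W_3,U_2) & ia-kc & |s-t|=|ib+k(b+c)|\le 2a+2b
\end{array}
$$

For $(W_1,U_2)$, if $k=0$ then $|t|=|i|(2a+b)$, so $|i|=1$, which is row $7$. If $k\ge1$, the bound on $s$ forces $i\ge1$, and so $(i,k)=(1,1)$ or $(1,2)$. The first is row $17$. The second has $|s|=2c-a>b$.

For $(W_1,U_3)$, if $j=0$ then $|t|=|i|(2a+c)$, so $|i|=1$, which is row $7$. If $j\ge1$ then $i\ge0$, and $i=0$ only for $j=1$. So $(i,j)=(0,1)$ or $(1,1)$, which are rows $5$ and $12$.

For $(W_2,U_1)$, the bound on $s$ allows us to take $j,k\ge1$. Then $(j,k)=(1,1)$ or $(1,2)$. The first is row $18$. The second has $|s|=2c-b>a$.

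For $(W_2,U_3)$, the case $j=0$ gives row $9$. If $j\ge1$ then $i\ge1$, so $(i,j)=(1,1)$. But then $|t|=2b+2c-a>a+2c$.

For $(W_3,U_1)$, we may take $j,k\ge1$, so $(j,k)=(1,1)$. But then $|t|=2a+2c-b>2a+b$.

For $(W_3,U_2)$, the case $k=0$ gives row $10$. If $k\ge1$ then $i\ge1$, so $(i,k)=(1,1)$. But then $|t|=2b+2c-a>a+2b$.

\subsection{Two segments of type $W$}

Let $(e_1,e_2,e_3)$ be the triple obtained from $(ia,jb,kc)$ by subtracting its mean from each entry. For the pairs $(W_1,W_2)$, $(W_1,W_3)$ and $(W_2,W_3)$, it equals
$$
(-t,\ s,\ t-s),\qquad (t,\ s-t,\ -s),\qquad (t-s,\ -t,\ s)
$$
respectively. In all three cases the bounds on $s$ and $t$ give
$$
|e_1-e_3|\le 2a+b,\qquad |e_2-e_3|\le a+2b,\qquad \min(|e_l|,|e_m|)\le p_l\quad\text{for } l<m.
$$
The first two inequalities say that $(i,j,k)$ is also a solution for $(U_1,U_2)$. By the list of those solutions, it has exactly two nonzero entries, which are opposite, in some places $l<m$. Then
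$$
|e_l|\ge\tfrac13(2p_l+p_m)>p_l,\qquad |e_m|\ge\tfrac13(p_l+2p_m)>p_l,
$$
which contradicts the third inequality. So these pairs have no nontrivial crossings, and the proof of Lemma \ref{crossings} is complete.

\end{document}
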